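\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alt}[1]{{\sf A}_{#1}}
\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\cy}[1]{{\sf C}_{#1}}
\newcommand{\mat}[1]{{\sf M}_{#1}}
\newcommand{\psl}[2]{{\sf PSL}_{#1}(#2)}
\newcommand{\symp}[2]{{\sf Sp}_{#1}(#2)}
\newcommand{\pomegap}[2]{{\sf P}\Omega^+_{#1}(#2)}
\newcommand{\sym}{{\sf Sym}\,}
\newcommand{\aut}{{\sf Aut}\,}
\newcommand{\inn}{{\sf Inn}\,}
\newcommand{\out}{{\sf Out}\,}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\renewcommand{\wr}{\,{\sf wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Transitive subgroups of wreath products]{The structure of transitive subgroups of wreath products in product action}
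\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baddeley, Praeger and Schneider described the subgroups of a wreath product in product action that have a transitive minimal normal subgroup. We study finite subgroups with arbitrary normal structure. We assume only that the $\ell$ coordinates are permuted transitively and that some transitive normal subgroup $M$ lies in the base group. Every such action is shown to be built from layers of four types. Consequently $M$ and its point stabiliser have the same composition factors, with multiplicities counted modulo $\ell$, unless $M$ has a composition factor in a short explicit list. We also settle a case left open by Li, Praeger and Schneider, and so prove that exactly two connected graphs admit a $2$-arc-transitive, innately transitive group in product action with a non-regular plinth.
\end{abstract}

\maketitle

\section{Introduction}

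The inclusion problem asks for the overgroups of a given finite permutation group, and a central part of it concerns the wreath products $\sym\Gamma\wr\sy\ell$ in product action on $\Gamma^\ell$. Their primitive subgroups were treated by Kov\'acs~\cite{kov} and Praeger~\cite{inc}. A permutation group is {\em innately transitive} if one of its minimal normal subgroups, called a {\em plinth}, is transitive. Baddeley, Praeger and Schneider described the innately transitive subgroups of these wreath products, first for a simple plinth~\cite{recog}, and then for a non-abelian plinth by means of their 6-Class Theorem~\cite{bps}. The resulting theory is presented in~\cite{book}.

That theory relies on the plinth being a direct power of a simple group. In this paper the plinth is replaced by an arbitrary finite group. Let $\Gamma$ be a finite set with $|\Gamma|\geq2$, let $\ell\geq 2$, and set $\Omega=\Gamma^\ell$. We call $(G,M)$ a {\em Cartesian pair} on $\Omega$ if
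\begin{enumerate}
\item[(i)] $G\leq\sym\Gamma\wr\sy\ell$, and $G$ is transitive on the $\ell$ coordinates;
\item[(ii)] $M$ is a normal subgroup of $G$ that lies in the base group $(\sym\Gamma)^\ell$ and is transitive on $\Omega$.
\end{enumerate}
A plinth always lies in the base group~\cite[Proposition~2.1]{recog}, so every inclusion covered by the 6-Class Theorem gives a Cartesian pair. Already for $\ell=2$, a Cartesian pair arises from any factorisation of a finite group as a product of two proper subgroups that are interchanged by an automorphism.

Fix $\omega\in\Omega$. Since $G=MG_\omega$, the stabiliser $G_\omega$ is transitive on the coordinates. The {\em layers} of a subgroup chain $G=L_0>L_1>\cdots>L_t=G_\omega$ are the permutation groups induced by the $L_j$ on the coset spaces $[L_j:L_{j+1}]$. In each layer, $\alpha$ denotes the trivial coset.

Our main results are the next two theorems.

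\begin{theorem}\label{main}
Let $(G,M)$ be a Cartesian pair. There is a chain $G=L_0>\cdots>L_t=G_\omega$ whose $j$-th layer, for each $j<t$, has a plinth $D$ that lies in the image of $M\cap L_j$ and has one of the following types.
\begin{enumerate}
\item[(A)] $D$ is elementary abelian.
\item[(L)] $D=\psl27^k$ and $D_\alpha=(7{:}3)^k$.
\item[(F)] $D=D_1\times\cdots\times D_\ell$ is non-abelian, $D_\alpha=(D_1)_\alpha\times\cdots\times(D_\ell)_\alpha$, and $G_\omega$ permutes the $D_i$ as it permutes the coordinates.
\item[(P)] $D=T^k$ and $D_\alpha=R^k$, with $T$ and $R$ as in Table~$\ref{tab}$, and there is a $G_\omega$-equivariant map from the simple factors of $D$ to the $2$-element sets of coordinates.
\end{enumerate}
In types {\rm(L)} and {\rm(P)}, $D_\alpha$ is the product of its intersections with the simple factors.
\end{theorem}

\begin{table}[ht]
$$
\begin{array}{|c|c|c|c|}
\hline
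& T & K & R\\
\hline\hline
1&\alt6&\alt5&{\sf D}_{10}\\
\hline
2&\mat{12}&\mat{11}&\psl2{11}\\
\hline
3&\symp4q,\ q\geq4\mbox{ even}&\symp2{q^2}.2&(q^2+1){:}4\\
\hline
4&\pomegap8q&\Omega_7(q)&{\sf G}_2(q)\\
\hline
\end{array}
$$
\caption{Factorisations $T=KK'$ with $K\cong K'$ and $R=K\cap K'$}\label{tab}
\end{table}

For a simple group $S$, abelian or not, let $\nu_S(A)$ be the multiplicity of $S$ as a composition factor of a finite group $A$.

\begin{theorem}\label{cong}
Let $(G,M)$ be a Cartesian pair and let $S$ be a finite simple group.
\begin{enumerate}
\item[(a)] If no composition factor of $M$ is $\psl27$ or a group $T$ in Table~$\ref{tab}$, then
$$\nu_S(M)\equiv\nu_S(M_\omega)\pmod\ell.$$
\item[(b)] In general $2\nu_S(M)\equiv2\nu_S(M_\omega)\pmod\ell$, unless $\psl27$ is a composition factor of $M$ and $S$ is one of $\cy2$, $\cy3$, $\cy7$, $\psl27$.
\end{enumerate}
\end{theorem}

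Thus, apart from the listed exceptions, the fact that $|M:M_\omega|$ is an $\ell$-th power is reflected in each composition factor separately. A more precise version, which records the action of $G_\omega$, is Theorem~\ref{equiv}.

The groups $T$ in Table~\ref{tab} are exactly the simple groups that can act transitively in product action~\cite[Theorem~1.1]{recog}. Theorem~\ref{main} shows that almost the same restriction holds in every action of $G$ on blocks, although such an action need not preserve a Cartesian decomposition.

\begin{corollary}\label{quot}
Let $(G,M)$ be a Cartesian pair, and suppose that $G$ induces an almost simple group with socle $T$ on some $G$-invariant partition of $\Omega$. Then either $T\cong\psl27$, or $\ell=2$ and $T$ occurs in Table~$\ref{tab}$.
\end{corollary}

Li, Praeger and Schneider~\cite{lips} applied the 6-Class Theorem to $2$-arc-transitive graphs. They found two examples with a non-regular plinth, and showed that any further example must belong to the class ${\sf CD}_{2\not\sim}$. They left the existence of such examples unresolved. We prove that there are none.

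\begin{theorem}\label{graphs}
Let $\Sigma$ be a finite, connected, $(G,2)$-arc-transitive graph on $\Gamma^\ell$, where $\ell\geq2$ and $G\leq\sym\Gamma\wr\sy\ell$ is innately transitive with a non-regular plinth. Then $\Sigma$ is either Sylvester's Double Six graph on $36$ vertices, or the graph on $120^2$ vertices admitting $\symp44$ that was found in~\cite{lips}.
\end{theorem}

Transitive subgroups of primitive groups were also studied by Baumeister~\cite{baum} and by Liebeck, Praeger and Saxl~\cite{lps}. The main step towards Theorem~\ref{main} is Theorem~\ref{prim}, on Cartesian pairs with primitive components. It is an analogue of results of Kov\'acs~\cite{kov}, in which $G$ itself is primitive. For $\ell=2$ it is closely related to the work of Fan, Li and Pan~\cite{flp} on locally primitive complete bipartite graphs. Theorem~\ref{main} determines the possible layers, and we do not attempt to list the ways in which they can be assembled.

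Section~\ref{exsec} shows that the exceptions above are needed and that condition~(ii) cannot be dropped. Sections~\ref{compsec} and~\ref{simplesec} contain preliminary lemmas. In Section~\ref{stripsec} we deal with components of diagonal type, and Theorem~\ref{main} is proved in Section~\ref{layersec}. Theorem~\ref{cong} and Corollary~\ref{quot} are proved in Section~\ref{cfsec}, and Theorem~\ref{graphs} in Section~\ref{graphsec}.

Our results depend on the classification of finite simple groups. It enters through the O'Nan--Scott Theorem, the results quoted in Sections~\ref{simplesec} and~\ref{graphsec}, and the inequality $|\out T|<|T|$ for non-abelian simple groups $T$.

All groups are finite and act on the right. We write $n_p$ for the $p$-part of an integer $n$. We use Zsigmondy's Theorem in the following form. For integers $a,c\geq2$, some prime divides $a^c-1$ and no $a^i-1$ with $1\leq i<c$, unless $(a,c)=(2,6)$, or $c=2$ and $a+1$ is a power of $2$. Such a {\em primitive prime divisor} is congruent to $1$ modulo $c$.

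\section{Some examples of inclusions}\label{exsec}

\begin{example}\label{ex1}
Let $T$ be a non-abelian simple group. Let $M=T^\ell\times T$ act on $T^\ell$, the first factor by right multiplication and the second by simultaneous left multiplication, and set $G=M\rtimes\sy\ell$. Then $M_\omega\cong T$, and Theorem~\ref{cong} reads $\ell+1\equiv1\pmod\ell$.

Next, $\aut\alt6$ embeds in $\sy6\wr\sy2$ with $\alt6$ transitive, and so $(\aut\alt6)\wr\sy k\leq\sy6\wr\sy{2k}$; see~\cite[Section~1]{bps}. Here $M=\alt6^k$, $M_\omega={\sf D}_{10}^k$ and $\ell=2k$. Hence the factor $2$ in Theorem~\ref{cong}(b) is needed.
\end{example}

\begin{example}\label{ex2}
Let $\Gamma=\mathbb F_2^3$, and let $S\cong\psl27$ be a transitive subgroup of ${\sf AGL}_3(2)$. Let $\ell\geq 3$ be odd, and let $S$ act diagonally on $\Gamma^\ell$. Let $C$ be the group of translations whose entries have sum zero. Set $M=C\rtimes S$ and $G=M\rtimes\sy\ell$. As $\ell$ is odd, the sum map $\Gamma^\ell\rightarrow\Gamma$ is $S$-equivariant. Its fibres are the $C$-orbits, so $M$ is transitive and $M_\omega\cong7{:}3$. The group induced by $G$ on these fibres is $S$. Hence $\psl27$ is a genuine exception in Theorem~\ref{cong} and in Corollary~\ref{quot}.
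\end{example}

The last example uses the familiar device from secret sharing of splitting a group element into two shares.

\begin{example}\label{ex3}
Let $Q$ be any group. For $i\in\mathbb Z_4$ let $\Phi_i$ be a copy of $Q\times Q$, and form the disjoint unions $\Gamma_1=\Phi_0\cup\Phi_2$ and $\Gamma_2=\Phi_1\cup\Phi_3$. Let $(t_0,t_1,t_2,t_3;s)\in Q^4\times Q$ act on $\Phi_i$ by
$$(x,y)\mapsto(t_i^{-1}x,\ t_{i-1}^{-1}ys),$$
and let $\rho$ map each $\Phi_i$ identically onto $\Phi_{i+1}$. Then $G=(Q^4\times Q)\langle\rho\rangle$ acts on $\Gamma_1\times\Gamma_2$, and $\rho$ interchanges the coordinates.

A point of $\Gamma_1\times\Gamma_2$ consists of some $(x,y)\in\Phi_i$ and some $(x',y')\in\Phi_{i+1}$, for a unique $i$. We can adjust $i,x,y',y,x'$ in turn using $\rho,t_i,s,t_{i-1},t_{i+1}$, so $G$ is transitive. The value $x^{-1}y'$ is preserved by $Q^4\langle\rho\rangle$ and is multiplied on the right by $s$. Hence $G$ induces $Q$ on a partition of $\Gamma_1\times\Gamma_2$. As $Q$ is arbitrary, nothing like Corollary~\ref{quot} holds for $G$, although the intersection of $G$ with the base group has only two orbits.
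\end{example}

\section{Cartesian pairs and their components}\label{compsec}

A group $L$ acting on $\Lambda_1\times\cdots\times\Lambda_k$ {\em preserves this Cartesian decomposition} if its action is induced by an action on the disjoint union of the $\Lambda_b$ that permutes the sets $\Lambda_b$. We allow $k=1$. The {\em component} $L^{\Lambda_b}$ is the group induced on $\Lambda_b$ by its stabiliser in $L$. The first lemma is known~\cite{embed}, and we include its short proof.

\begin{lemma}\label{comp}
If $L$ is transitive on $\Lambda_1\times\cdots\times\Lambda_k$ and preserves this decomposition, then each component of $L$ is transitive.
\end{lemma}
\begin{proof}
Let $O$ be an $L$-orbit on the disjoint union, and suppose that $O$ meets $\Lambda_b$. The number of entries of a point that lie in $O$ is $L$-invariant, and hence constant. Varying the $b$-th entry shows that $\Lambda_b\subseteq O$. An element mapping one point of $\Lambda_b$ to another stabilises $\Lambda_b$.
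\end{proof}

For a Cartesian pair we write $\Omega=\Gamma_1\times\cdots\times\Gamma_\ell$ and $\omega=(\gamma_1,\ldots,\gamma_\ell)$. The components $G^{\Gamma_i}$ are permutationally isomorphic.

\begin{lemma}\label{reduce}
Let $(G,M)$ be a Cartesian pair with imprimitive components. Then there are non-trivial partitions $\Pi_i$ of the $\Gamma_i$ that are permuted by $G$. Let $\Delta_i\in\Pi_i$ contain $\gamma_i$, and let $L$ be the stabiliser in $G$ of $\Delta_1\times\cdots\times\Delta_\ell$. Then $(G,M)$ induces a Cartesian pair on $\Pi_1\times\cdots\times\Pi_\ell$, and $(L,M\cap L)$ induces one on $\Delta_1\times\cdots\times\Delta_\ell$.
\end{lemma}
\begin{proof}
Choose a non-trivial $G^{\Gamma_1}$-invariant partition $\Pi_1$, and let the $\Pi_i$ be its images under $G$. The assertion about $(G,M)$ is clear. The set $\Delta_1\times\cdots\times\Delta_\ell$ is a block for $G$ containing $\omega$. Hence $M\cap L$ is transitive on it, and $L$ contains $G_\omega$, which is transitive on the coordinates.
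\end{proof}

Let $T_1\times\cdots\times T_k$ be a direct product of isomorphic non-abelian simple groups. As in~\cite{bps}, a {\em full strip} is a subgroup that projects isomorphically onto each $T_b$ in some non-empty set, called its {\em support}, and projects trivially to the other factors. It is {\em non-trivial} if its support has at least two members. A full strip determines an isomorphism between any two members of its support.

We need the following part of the O'Nan--Scott Theorem; see~\cite[Chapter~7]{book}.

\begin{lemma}\label{ons}
Let $H$ be a primitive group on $\Gamma$. If the socle of $H$ is abelian, then it is elementary abelian and regular. Otherwise the socle is a direct power of a non-abelian simple group, and each non-trivial normal subgroup $N$ of $H$ contained in it satisfies one of the following.
\begin{enumerate}
\item[(a)] $N$ is a regular minimal normal subgroup of $H$.
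\item[(b)] $N_\gamma$ is a direct product of non-trivial full strips whose supports partition the set of simple factors of $N$.
\item[(c)] $N$ is a minimal normal subgroup with simple factors $S_1,\ldots,S_m$, and $H$ preserves a decomposition $\Gamma=\Delta_1\times\cdots\times\Delta_m$ in which $S_a$ acts non-trivially on $\Delta_a$ only. The component $H^{\Delta_a}$ is primitive and almost simple, and its socle $S_a$ is non-regular.
\end{enumerate}
\end{lemma}

In case~(c) the fixed points of $(S_a)_\delta$ in $\Delta_a$ form a proper block for $H^{\Delta_a}$. Hence $\delta$ is the only one, and $(S_a)_\delta$ is self-normalising in $S_a$.

\section{On simple groups and affine groups}\label{simplesec}

\begin{lemma}\label{coset}
Let $T$ be a non-abelian simple group, and let $C$ be a coset of $\inn T$ in $\aut T$. Then, for some prime $p$, some element of $C$ normalises no Sylow $p$-subgroup of $T$.
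\end{lemma}
\begin{proof}
As $T$ is transitive on its Sylow $p$-subgroups, the average number of them fixed by an element of $C$ is $1$. It therefore suffices to find $p$ and an element of $C$ for which this number is not $1$.

Suppose that $T$ has Lie type in characteristic $p$ and is not the Tits group. The standard diagonal, field and graph automorphisms all normalise a fixed pair of opposite Sylow $p$-subgroups, and $C$ contains a product of such automorphisms.

In the remaining cases $\out T$ is a $2$-group, so $C$ contains a $2$-element $g$. A group in which the number of Sylow $p$-subgroups is odd for every $p$ has a normal $2$-complement~\cite{chigira}. So this number is even in $T$ for some $p$, and then $g$ fixes an even number of Sylow $p$-subgroups.
\end{proof}

Part~(a) of the next lemma is contained in~\cite[Proposition~3.3]{glx}, which builds on the classification of full factorisations in~\cite{fact}. For the standard facts in~(b) and~(c), see~\cite[Lemma~5.2]{recog} and~\cite[Sections~2.2 and~3.1]{kleidman}.

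\begin{lemma}\label{homfact}
{\rm(a)} Suppose that an almost simple group with socle $T$ is the product of two isomorphic core-free subgroups. Then $T$ occurs in Table~$\ref{tab}$, and each of the two subgroups meets $T$ in a group whose socle is isomorphic to that of $K$.

{\rm(b)} In rows $1$--$3$, the self-normalising subgroups of $T$ with this socle are isomorphic to $K$ and form two conjugacy classes. Members of different classes have product $T$ and intersection isomorphic to $R$.

{\rm(c)} In row $4$, each such subgroup is the stabiliser of a non-singular point in one of the three natural $8$-dimensional modules that are permuted by triality. Subgroups belonging to different modules have product $T$ and intersection isomorphic to $R$.
\end{lemma}

\begin{lemma}\label{pair}
Let $B$ be a permutation group on $\Lambda=\Delta_1\times\cdots\times\Delta_r$, with $r\geq2$, that preserves this decomposition and is transitive on the $\Delta_s$. Let $A$ be a transitive normal subgroup of $B$ that fixes each $\Delta_s$, and let $T$ be a simple normal subgroup of $A$. Suppose that each $A^{\Delta_s}$ is almost simple with socle $T^{\Delta_s}$, and that $T$ is transitive on $\Delta_s$ with self-normalising stabilisers. Then $r=2$, $T$ is transitive on $\Lambda$, and $T$ and its point stabiliser are a pair $T$, $R$ in Table~$\ref{tab}$.
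\end{lemma}
\begin{proof}
The centraliser of $T$ in $A$ is trivial on each $\Delta_s$, so $A$ is almost simple. Choose $\delta_s\in\Delta_s$. The subgroups $A_{\delta_s}$ are core-free and conjugate under $B$, and any two of them have product $A$. Thus Lemma~\ref{homfact} applies to $T$ and the $T_{\delta_s}$.

The $T_{\delta_s}$ are pairwise non-conjugate in $T$. For otherwise we may assume that $T_{\delta_1}=T_{\delta_2}$, and then $T$ has an orbit of length $|\Delta_1|$ on $\Delta_1\times\Delta_2$. As $T$ is normal in $A$, all its orbits there have this length. So $T_{\delta_1}$ fixes $\Delta_2$ pointwise, which is absurd. The result now follows in rows 1--3.

Let $T=\pomegap8q$ with $q=p^f$. Suppose that $T_{\delta_1}$ and $T_{\delta_2}$ belong to the same module. Then $\Delta_1$ and $\Delta_2$ can be identified with the two $T$-orbits of non-singular points of that module. Since $A$ preserves the class of $T_{\delta_1}$, it acts on these points by semilinear similarities. Thus $A$ preserves perpendicularity, which contradicts its transitivity on $\Delta_1\times\Delta_2$. Hence $T=T_{\delta_1}T_{\delta_2}$, with intersection ${\sf G}_2(q)$.

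Finally, let $u$ be a primitive prime divisor of $p^{4f}-1$. As $u>4f$, it does not divide $|\out T|$. Since $|\Delta_1|=q^3(q^4-1)/(2,q-1)$, we obtain
$$|\aut T|_u=(q^4-1)_u^2=|\Delta_1|_u^2>1.$$
As $|\Delta_1|^r$ divides $|A|$, it follows that $r=2$.
\end{proof}

The exceptional r\^ole of $\psl27$ in affine groups is well known. Versions of the next lemma appear in~\cite{over} for quasiprimitive groups, and in~\cite{byott} for groups with soluble stabilisers.

\begin{lemma}\label{affine}
Let $V$ be a non-zero vector space over $\mathbb F_p$. Let $L$ be a transitive subgroup of ${\sf AGL}(V)$ with irreducible linear part, and let $D$ be a minimal normal subgroup of $L$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is the group of translations.
\item[(b)] $V=V_1\oplus\cdots\oplus V_k$ and $D=S_1\times\cdots\times S_k$, where $V_b\cong\mathbb F_2^3$, and $S_b\cong\psl27$ acts transitively on $V_b$ and trivially on the other summands.
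\end{enumerate}
\end{lemma}
\begin{proof}
If $D$ contains a non-trivial translation, then (a) holds. Suppose that it does not. Then $D$ is faithful in its linear action. By Clifford's Theorem, $V$ is a semisimple $D$-module without non-zero fixed vectors, so $D$ is not a $p$-group. In the affine action the $D$-orbits have a common length, which is a non-trivial power of $p$. Hence $D=S_1\times\cdots\times S_k$ with the $S_b$ non-abelian and simple.

Suppose that $S_1$ and $S_2$ both act non-trivially on a simple $D$-submodule $U$. Then neither has a non-zero fixed vector in $U$. By inflation--restriction, $H^1(D,U)$ embeds in $H^1(S_1,U)^{S_2}$. As $U$ is a semisimple $S_2$-module, some element of the augmentation ideal of $\mathbb F_pS_2$ acts as the identity on $U$. It also acts as the identity on $H^1(S_1,U)$, while it annihilates the $S_2$-fixed classes. Thus $H^1(D,U)=0$. All simple $D$-submodules of $V$ are isomorphic to $L$-conjugates of $U$, so $H^1(D,V)=0$. Then $D$ fixes a point of the affine space, a contradiction.

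Therefore $V=V_1\oplus\cdots\oplus V_k$ with $V_b=[V,S_b]$, and $L$ preserves the corresponding Cartesian decomposition of the affine space. For $c\neq b$ the perfect group $S_c$ acts on the factor $V_b$ by translations, and hence trivially. Put $S=S_1$ and $A=L^{V_1}$. By Lemma~\ref{comp}, $A$ is transitive.

We claim that $A$ is almost simple with socle $S$. No quotient of the $S$-module $V_1$ has a non-zero fixed vector. Hence two $S$-invariant affine subspaces, with directions $W$ and $W'$, have the same image modulo $W+W'$, and so they meet. There is therefore a unique minimal $S$-invariant affine subspace. It is $A$-invariant, so it equals $V_1$. Now let $c\in A$ centralise $S$. The vectors $xc-x$, for $x\in V_1$, form a coset of a submodule, and this coset is invariant under the linear action of $S$. It must contain $0$. So the fixed points of $c$ form a non-empty $S$-invariant affine subspace, and $c=1$. This proves the claim. In particular, $A$ embeds in ${\sf GL}(V_1)$.

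Let $p^n$ be the length of the $S$-orbits in $V_1$. Then $|V_1|=p^nz$, where $z$ is a power of $p$ dividing $|\out S|$. By Guralnick's classification of subgroups of prime power index in simple groups~\cite{gur}, the pair $(S,p^n)$ is one of
\begin{gather*}
(\alt{p^n},p^n),\qquad (\psl dq,(q^d-1)/(q-1))\mbox{ with $d$ prime},\\
(\psl2{11},11),\qquad(\mat{11},11),\qquad(\mat{23},23),\qquad({\sf PSU}_4(2),27).
\end{gather*}

Suppose that $z>1$, so that $p$ divides $|\out S|$. If $S=\psl dq$, with $q=r^f$ and $r$ prime, then a primitive prime divisor of $r^{df}-1$ must equal $p$, and it cannot divide $|\out S|$. Only the following cases remain:
\begin{itemize}
\item $S=\psl28$ and $p^n=9$;
\item $p=2$, $n\geq3$, and $S$ is $\alt{2^n}$ or $\psl2{2^n-1}$.
\end{itemize}
In both, $z=|\out S|=p$, so $\aut S=A\leq{\sf GL}_{n+1}(p)$. The first case is impossible, as $7$ does not divide $|{\sf GL}_3(3)|$. In the second, $\aut S$ has an element of order $2^n$. But ${\sf GL}_{n+1}(2)$ has none, because $n+1\leq2^{n-1}$.

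Hence $z=1$. Now $S$ acts faithfully on the $p^n-1$ non-zero vectors of $V_1$. For each listed pair other than $(\psl27,8)$, the number $p^n$ is the least degree of a faithful action of $S$; see~\cite[Table~5.2.A]{kl} for the classical groups. So (b) holds.
\end{proof}

\section{Cycles of strips}\label{stripsec}

The proof of the following theorem considers cycles of overlapping strips, as do the proofs of~\cite[Lemma~2.2]{over} and~\cite[Theorem~5.1]{bps}. Those arguments concern a factorisation of the direct power itself. Here the direct power may be intransitive, so no factorisation is available, and we use Lemma~\ref{coset} instead.

\begin{theorem}\label{strips}
Let $(G,M)$ be a Cartesian pair, and let $E\leq M$ be a normal subgroup of $G$ that is a direct power of a non-abelian simple group. Suppose that each $E^{\Gamma_i}$ is transitive, with point stabilisers as in Lemma~$\ref{ons}${\rm(b)}. Then some simple factor of $E$ acts non-trivially on only one of the $\Gamma_i$.
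\end{theorem}
\begin{proof}
For $\beta\in\Gamma_i$, the stabiliser $E_\beta$ is the direct product of the kernel of $E$ on $\Gamma_i$ and of some non-trivial full strips. The supports of these strips partition the set of simple factors that act non-trivially on $\Gamma_i$, and they do not depend on $\beta$.

Form a bipartite graph. The vertices on one side are the simple factors of $E$. Those on the other side are the pairs $(i,J)$, where $J$ is one of the supports belonging to $\Gamma_i$. Join $(i,J)$ to each member of $J$. If the theorem fails, then every vertex has valency at least $2$. So, with suitable labelling, there is a cycle
$$T_1,\ (i_1,J_1),\ T_2,\ (i_2,J_2),\ \ldots,\ T_n,\ (i_n,J_n),\ T_{n+1}=T_1.$$

Let $\xi=(\beta_1,\ldots,\beta_\ell)\in\Omega$. The strip of $E_{\beta_{i_s}}$ with support $J_s$ determines an isomorphism $T_s\rightarrow T_{s+1}$. Let $h(\xi)\in\aut T_1$ be the composite of these $n$ isomorphisms. For $x\in T_1$, replace the entry $\beta_{i_1}$ by $\beta_{i_1}x$ and leave the other entries alone. This conjugates the strip at $(i_1,J_1)$ by $x$, and changes no other strip. Hence the values of $h$ include a whole coset of $\inn T_1$.

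Let $p$ be a prime. Call $\xi$ {\em good} if we can choose a Sylow $p$-subgroup in each simple factor of $E$ in such a way that all the isomorphisms determined by the strips of $E_{\beta_1},\ldots,E_{\beta_\ell}$ map chosen subgroups to chosen subgroups.

Good points exist. To see this, make any choice of Sylow subgroups. For each $i$ the strips of $E_{\beta_i}$ have disjoint supports. So, by Sylow's Theorem, the condition for $\Gamma_i$ is met after replacing $\beta_i$ by its image under a suitable element of $E$. This can be done for each $i$ separately.

Since $G$ normalises $E$, the set of good points is $G$-invariant, and so every point is good. Thus every value of $h$ normalises a Sylow $p$-subgroup of $T_1$, for every prime $p$. This contradicts Lemma~\ref{coset}.
\end{proof}

\section{Four classes of layers}\label{layersec}

\begin{theorem}\label{prim}
Let $(G,M)$ be a Cartesian pair whose components are primitive with non-abelian socle. Then $G$ is innately transitive, and $M$ contains a plinth of $G$ of type {\rm(F)} or {\rm(P)}, with $\alpha=\omega$.
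\end{theorem}
\begin{proof}
Let $E$ be the product of the minimal normal subgroups of $G$ that lie in $M$. Each of them induces a non-trivial, characteristically simple, normal subgroup of every component. Hence $E=T_1\times\cdots\times T_k\cong T^k$ for a non-abelian simple group $T$, and $E^{\Gamma_i}\cong T^m$ lies in the socle of $G^{\Gamma_i}$. The centraliser of $E$ in $M$ is normal in $G$ and meets $E$ trivially, so it is trivial. Thus $M$ embeds in $\aut E$.

Suppose that some $T_b$ acts non-trivially on only one of the $\Gamma_i$. Its normal closure $D$ is a minimal normal subgroup of $G$, and $D=D^{\Gamma_1}\times\cdots\times D^{\Gamma_\ell}$. Each $D^{\Gamma_i}$ is transitive by primitivity, so $D$ is a plinth of type~(F).

We may therefore assume that there is no such $T_b$. By Theorem~\ref{strips}, the group $E^{\Gamma_i}$ satisfies (a) or (c) of Lemma~\ref{ons}. In particular, it is a minimal normal subgroup of $G^{\Gamma_i}$. So $G$ is transitive on the pairs $(T_b,\Gamma_i)$ with $T_b$ non-trivial on $\Gamma_i$. It follows that $E$ is a minimal normal subgroup of $G$, that each $T_b$ acts non-trivially on the same number $r\geq2$ of the $\Gamma_i$, and that $kr=m\ell$.

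In case~(a) the number $|\Omega|=|T|^{kr}$ divides $|M|$, which divides $|T|^k|\out T|^kk!$. Since $|\out T|<|T|$, there is a prime $p$ with $|T|_p>|\out T|_p$. Then $p^k$ divides $k!$, which is impossible.

So (c) holds. Decompose each $\Gamma_i$ as in Lemma~\ref{ons}(c), compatibly with the action of $G$. This gives a $G$-invariant decomposition of $\Omega$ into $m\ell$ factors, each moved by exactly one $T_b$. Let $\Lambda_b$ be the product of the $r$ factors moved by $T_b$. Then $G$ preserves the decomposition $\Omega=\Lambda_1\times\cdots\times\Lambda_k$, and $M^{\Lambda_b}$ is transitive by Lemma~\ref{comp}.

The $r$ factors of $\Lambda_b$ come from distinct sets $\Gamma_i$, so $M^{\Lambda_b}$ fixes each of them. The group $G^{\Lambda_b}$ permutes them transitively. We apply Lemma~\ref{pair} with $A=M^{\Lambda_b}$ and $B=G^{\Lambda_b}$. It gives $r=2$, and shows that $T_b$ is transitive on $\Lambda_b$ with stabiliser $R$ as in Table~\ref{tab}. Assigning to $T_b$ the two coordinates on which it acts, we see that $E$ is a plinth of type~(P).
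\end{proof}

From now on set $X=G_\omega$. An {\em $X$-group} is a finite group on which $X$ acts by automorphisms. We call it {\em induced} if it has the form $A_1\times\cdots\times A_\ell$, where $X$ permutes the $A_i$ as it permutes the coordinates. The next result contains Theorem~\ref{main}.

\begin{theorem}\label{layers}
There is a chain as in Theorem~$\ref{main}$ with the following further properties.
\begin{enumerate}
\item[(a)] If the $j$-th layer has type {\rm(A)} or {\rm(L)}, then it is a group of affine transformations of a space $W_j$, and its plinth $D$ is as in Lemma~$\ref{affine}$.
\item[(b)] These layers fall into runs of consecutive layers. The $X$-modules $W_j$ in each run are the factors of a series of submodules of an induced $X$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $|\Gamma|$. Suppose that the components are imprimitive, and apply the inductive hypothesis to the two pairs in Lemma~\ref{reduce}. The preimages of the resulting chains run from $G$ to $L$ and from $L$ to $X$. The group $X$ fixes the base point of each pair, and permutes its coordinates as it permutes the $\Gamma_i$. So the concatenated chain is as required.

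Now let the components be primitive. If their socles are non-abelian, then Theorem~\ref{prim} shows that the chain $G>X$ will do.

Otherwise let $V$ be the direct product of the socles of the components. It is an elementary abelian regular subgroup of $\sym\Omega$ that is normalised by $G$. Thus $G\leq{\sf AGL}(V)$, and $V$ is an induced $X$-module. Put $V^{(0)}=V$. Given $V^{(j)}$, let $L_j$ be the stabiliser in $G$ of the affine subspace $\omega+V^{(j)}$. If $V^{(j)}\neq0$, let $V^{(j+1)}$ be a maximal $L_j$-submodule of $V^{(j)}$.

By induction on $j$, the set $\omega+V^{(j)}$ is a block for $G$. So $X\leq L_j$, and $M\cap L_j$ is transitive on this block. The $j$-th layer is therefore a transitive affine group on $W_j=V^{(j)}/V^{(j+1)}$ with irreducible linear part. Choose a minimal normal subgroup $D$ of this layer inside the image of $M\cap L_j$. By Lemma~\ref{affine}, it is a plinth of type (A) or~(L).
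\end{proof}

\section{The composition factors of $M$ and $M_\omega$}\label{cfsec}

A non-trivial $X$-group is {\em $X$-simple} if it has no proper, non-trivial, $X$-invariant normal subgroup. It is then either a simple $\mathbb F_pX$-module, or a direct product of non-abelian simple groups that are permuted transitively by $X$. By the Jordan--H\"older Theorem for operator groups, each $X$-group $A$ has a well-defined multiset of $X$-composition factors. Let $[A]$ be their sum in the free abelian group on the isomorphism classes of $X$-simple groups. Let $\I$ be the subgroup generated by the elements $[A]$ with $A$ induced.

We call a non-abelian $X$-simple group {\em anchored} if the normaliser in $X$ of one of its simple factors fixes a coordinate.

\begin{lemma}\label{anchor}
{\rm(a)} Let $T_1\times\cdots\times T_k$ be anchored. Then every $X$-group $A_1\times\cdots\times A_k$ in which $X$ permutes the $A_b$ as it permutes the $T_b$ is induced.

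{\rm(b)} A non-abelian $X$-simple group that is not anchored has coefficient zero in every element of $\I$.
\end{lemma}
\begin{proof}
(a) There is an $X$-equivariant map from the $T_b$ onto the coordinates. Collect the $A_b$ according to its fibres.

(b) Let $A_1\times\cdots\times A_\ell$ be induced, and let $Y$ be the stabiliser in $X$ of the first coordinate. Transport a $Y$-composition series of $A_1$ to the other $A_i$ by elements of $X$, and take products. The result is an $X$-invariant subnormal series whose factors are induced. If such a factor $U_1\times\cdots\times U_\ell$ is non-abelian, then it is $X$-simple. Each of its simple factors lies in a unique $U_i$, so it is anchored.
\end{proof}

Fix a chain as in Theorem~\ref{layers}. The plinth of a layer of type (L) or (P) is a direct product of $X$-simple groups $C$, one for each $X$-orbit on its simple factors. We call these the {\em pieces} of the layer. In type~(L), let $V_C$ be the sum of the modules $V_b$ of Lemma~\ref{affine}(b) that correspond to the simple factors of $C$. Set
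$$
e(C)=\begin{cases}[C]-[C_\alpha]&\mbox{in type (P)},\\ [C]-[C_\alpha]-[V_C]&\mbox{in type (L)}.\end{cases}
$$
Let $\E$ be the family of all pieces, from all layers, that are not anchored.

\begin{theorem}\label{equiv}
We have
\begin{equation}\label{eq}
[M]-[M_\omega]\equiv\sum_{C\in\E}e(C)\pmod\I.
\end{equation}
Moreover, each $C\in\E$ is isomorphic to an $X$-composition factor of $M$.
\end{theorem}
\begin{proof}
Put $M_j=M\cap L_j$. Let $N$ be the image of $M_j$ in the $j$-th layer, and let $D$ be the plinth of that layer. Then $M_{j+1}$ is the preimage of $N_\alpha$ in $M_j$. As $N=DN_\alpha$, the $X$-groups $N/D$ and $N_\alpha/D_\alpha$ are isomorphic. Hence
$$[M_j]-[M_{j+1}]=[N]-[N_\alpha]=[D]-[D_\alpha].$$
We evaluate the right-hand side for each type of layer.
\begin{itemize}
\item In type (F) it lies in $\I$.
\item In type (P) it is $\sum e(C)$, the sum being over the pieces of the layer.
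\item In type (A) it is $[W_j]$.
\item In type (L) it is $[W_j]+\sum e(C)$.
\end{itemize}
By Theorem~\ref{layers}(b), the sum of the $[W_j]$ over each run lies in $\I$. By Lemma~\ref{anchor}(a), $e(C)\in\I$ whenever $C$ is anchored. Summing over $j$ gives~\eqref{eq}.

The only possible non-abelian composition factors of the groups $C_\alpha$ are $\psl2{11}$ and ${\sf G}_2(q)'$. None of these is isomorphic to $\psl27$ or to a group $T$ in Table~\ref{tab}. So each $C\in\E$ has a positive coefficient on the right of~\eqref{eq}. By Lemma~\ref{anchor}(b), it has a positive coefficient in $[M]$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{cong}$]
The function $\nu_S$ extends to a homomorphism on our free abelian group, and its values on $\I$ are divisible by $\ell$. Under the hypothesis of~(a), Theorem~\ref{equiv} shows that $\E$ is empty, and so (a) follows from~\eqref{eq}.

For~(b), first let $C=T^k$ be a piece of type~(P). Then $\nu_S(e(C))=k(\nu_S(T)-\nu_S(R))$. Each simple factor of $C$ is assigned two coordinates. As $X$ is transitive on the coordinates, each coordinate is assigned equally often, and so $\ell$ divides $2k$.

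A piece $C$ of type~(L) can lie in $\E$ only if $\psl27$ is a composition factor of $M$. For such a piece, $\nu_S(e(C))=0$ unless $S$ is $\cy2$, $\cy3$, $\cy7$ or $\psl27$. Now (b) follows from~\eqref{eq}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{quot}$]
Let $\varphi$ be the action of $G$ on the partition. As $\varphi(G_\omega)$ fixes a block, it does not contain $T$. So, in the chain of Theorem~\ref{main}, there is some $j$ with $T\leq\varphi(L_j)$ and $T\not\leq\varphi(L_{j+1})$.

The kernel of $L_j$ on $[L_j:L_{j+1}]$ maps to a normal subgroup of the almost simple group $\varphi(L_j)$. This subgroup does not contain $T$, so it is trivial. Hence $\varphi$ induces a homomorphism on the $j$-th layer. The plinth $D$ is transitive and $\varphi(L_j)\neq\varphi(L_{j+1})$, so this homomorphism is non-trivial on $D$. It therefore maps $D$ isomorphically onto $T$.

Thus $D$ is non-abelian and simple, and it has type (L) or (P) with $k=1$. In type~(P), $X$ fixes a $2$-element set of coordinates, and so $\ell=2$.
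\end{proof}

\section{Two-arc-transitive graphs in product action}\label{graphsec}

A graph is {\em $(G,2)$-arc-transitive} if $G$ is a group of automorphisms that is transitive on the vertices and on the directed paths of length $2$. A vertex stabiliser is then $2$-transitive on the neighbourhood of its vertex. We keep the notation $X$ and $\I$ of the previous section.

\begin{lemma}\label{notind}
Let $(G,M)$ be a Cartesian pair on $\Omega$ with $M_\omega\neq1$, and let $\Sigma$ be a connected $(G,2)$-arc-transitive graph on $\Omega$. Then $[M_\omega]\notin\I$.
\end{lemma}
\begin{proof}
Put $N=M_\omega$, and suppose that $[N]\in\I$. Let $\beta$ lie in the neighbourhood $\Sigma(\omega)$, and let $g\in G$ interchange $\omega$ and $\beta$. Then $g$ normalises $N_\beta$. By connectedness $G=\langle X,g\rangle$, so a subgroup of $X$ that is normalised by both $X$ and $g$ is trivial. In particular $N\neq N_\beta$. Hence $N$ induces on $\Sigma(\omega)$ a group containing the socle $U$ of the $2$-transitive group $X^{\Sigma(\omega)}$.

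By Burnside's Theorem, $U$ is either non-abelian and simple, or elementary abelian and regular. In the first case $U$ is an $X$-composition factor of $N$ that is not anchored, contrary to Lemma~\ref{anchor}(b). So $U$ is an $\mathbb F_pX$-module, and $X_\beta$ is transitive on its non-zero vectors.

Let $B$ be the kernel of $X$ on the coordinates, and note that $N\leq B$. By Clifford's Theorem, $U$ is a direct sum of $c$ simple $B$-modules of the same order $a$, say. Their isomorphism types form an $X$-invariant set $\mathcal O$. For a $B$-group $A$, let $\mu(A)$ be the number of $B$-composition factors of $A$ whose type lies in $\mathcal O$. If $A=A_1\times\cdots\times A_\ell$ is an induced $X$-group, then $B$ normalises each $A_i$, and $\mu(A)=\ell\mu(A_1)$. Therefore $\ell$ divides $\mu(N)$.

We claim that $\mu(N)=c$. If $N_\beta=1$, then $N\cong U$ and this is clear. Suppose that $N_\beta\neq1$. Let $N_0$ be the kernel of $N$ on $\Sigma(\omega)$, let $N_1$ be the preimage of $U$ in $N$, and let $F\neq1$ be the generalised Fitting subgroup of $N_\beta$.

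If $F\leq N_0$, then $F$ is also the generalised Fitting subgroup of $N_0$. It is then normalised by $X$ and by $g$, which is impossible. Hence $F$ induces a non-trivial normal subgroup of the irreducible linear group induced by $X_\beta$ on $U$. By Clifford's Theorem, $U$ has no trivial $F$-composition factor, and so neither has any member of $\mathcal O$.

On the other hand, $N/N_1\cong N_\beta/N_0$ as $F$-groups. So the $F$-composition factors of $N/N_1$ and of $N_0$ are those of $N_\beta$. The abelian ones are trivial $F$-modules, because the generalised Fitting subgroup centralises every abelian chief factor. Thus $\mu(N/N_1)=\mu(N_0)=0$, and the claim follows.

In particular, $c\geq\ell\geq2$. The $B$-orbits on the non-zero vectors of $U$ are permuted transitively by $X$, so they have a common length. This length divides $a-1$, since the non-zero vectors of a simple $B$-submodule form a union of orbits. Hence the number of orbits is a multiple of $(a^c-1)/(a-1)$. It also divides $|X:B|$, which divides $\ell!$. Therefore
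$$\frac{a^c-1}{a-1}\quad\mbox{divides}\quad c!.$$
A primitive prime divisor of $a^c-1$ exceeds $c$, so none exists. Thus $c=2$ or $(a,c)=(2,6)$. But $a+1$ does not divide $2$, and $63$ does not divide $720$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{graphs}$]
Let $M$ be the plinth, and suppose that $\Sigma$ is neither of the two stated graphs. By~\cite[Theorem~1.1]{lips}, $M=T_1\times\cdots\times T_k$ is non-abelian and non-simple, $G$ is transitive on the coordinates, and the inclusion $G\leq\sym\Gamma\wr\sy\ell$ has type ${\sf CD}_{2\not\sim}$. In particular, $(G,M)$ is a Cartesian pair.

By the definition of this type~\cite[Section~6]{bps}, there are exactly two coordinates $i$ for which $M_{\gamma_i}$ projects onto a proper subgroup of $T_1$, and the two projections are not conjugate under $X$. The normaliser of $T_1$ in $X$ permutes these two coordinates and cannot interchange them, so it fixes both. Since $G=MX$, the group $M$ is $X$-simple, and we have just shown that it is anchored.

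Lemma~\ref{anchor}(a) now gives $[M]\in\I$, and the family $\E$ in Theorem~\ref{equiv} is empty. Hence $[M_\omega]\in\I$ by~\eqref{eq}. As $M$ is non-regular, this contradicts Lemma~\ref{notind}.
\end{proof}

\begin{thebibliography}{BPS06}

\bibitem[BP98]{fact} R. W. Baddeley and C. E. Praeger. On classifying all full factorisations and multiple-factorisations of the finite almost simple groups. {\em J. Algebra} 204 (1998), 129--187.

\bibitem[BP03]{over} R. W. Baddeley and C. E. Praeger. On primitive overgroups of quasiprimitive permutation groups. {\em J. Algebra} 263 (2003), 294--344.

\bibitem[BPS04]{recog} R. W. Baddeley, C. E. Praeger and C. Schneider. Transitive simple subgroups of wreath products in product action. {\em J. Aust. Math. Soc.} 77 (2004), 55--72.

\bibitem[BPS06]{bps} R. W. Baddeley, C. E. Praeger and C. Schneider. Innately transitive subgroups of wreath products in product action. {\em Trans. Amer. Math. Soc.} 358 (2006), 1619--1641.

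\bibitem[Bau97]{baum} B. Baumeister. Factorizations of primitive permutation groups. {\em J. Algebra} 194 (1997), 631--653.

\bibitem[Byo24]{byott} N. P. Byott. On insoluble transitive subgroups in the holomorph of a finite soluble group. {\em J. Algebra} 638 (2024), 1--31.

\bibitem[Chi98]{chigira} N. Chigira. Number of Sylow subgroups and $p$-nilpotence of finite groups. {\em J. Algebra} 201 (1998), 71--85.

\bibitem[FLP14]{flp} W. Fan, C. H. Li and J. Pan. Finite locally-primitive complete bipartite graphs. {\em J. Group Theory} 17 (2014), 111--129.

\bibitem[GLX19]{glx} M. Giudici, C. H. Li and B. Xia. Vertex-primitive $s$-arc-transitive digraphs of linear groups. {\em J. Pure Appl. Algebra} 223 (2019), 5455--5483.

\bibitem[Gur83]{gur} R. M. Guralnick. Subgroups of prime power index in a simple group. {\em J. Algebra} 81 (1983), 304--311.

\bibitem[Kle87]{kleidman} P. B. Kleidman. The maximal subgroups of the finite $8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups. {\em J. Algebra} 110 (1987), 173--242.

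\bibitem[KL90]{kl} P. Kleidman and M. Liebeck. {\em The subgroup structure of the finite classical groups}. Cambridge University Press, 1990.

\bibitem[Kov89]{kov} L. G. Kov\'acs. Primitive subgroups of wreath products in product action. {\em Proc. London Math. Soc. (3)} 58 (1989), 306--322.

\bibitem[LPS16]{lips} C. H. Li, C. E. Praeger and C. Schneider. Inclusions of innately transitive groups into wreath products in product action with applications to $2$-arc-transitive graphs. {\em J. Pure Appl. Algebra} 220 (2016), 2683--2700.

\bibitem[LPS00]{lps} M. W. Liebeck, C. E. Praeger and J. Saxl. Transitive subgroups of primitive permutation groups. {\em J. Algebra} 234 (2000), 291--361.

\bibitem[Pra90]{inc} C. E. Praeger. The inclusion problem for finite primitive permutation groups. {\em Proc. London Math. Soc. (3)} 60 (1990), 68--88.

\bibitem[PS12]{embed} C. E. Praeger and C. Schneider. Embedding permutation groups into wreath products in product action. {\em J. Aust. Math. Soc.} 92 (2012), 127--136.

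\bibitem[PS18]{book} C. E. Praeger and C. Schneider. {\em Permutation groups and Cartesian decompositions}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
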